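\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath}
\usepackage{hyperref}
\journal{TBD}

\begin{document}

\begin{frontmatter}

\title{Microscopic Black Hole Production with Quantized Energy Loss in Future Hadron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy radiated while a microscopic black hole forms is usually treated as a classical fraction of the parton energy. The best existing lower bound on the production cross-section then vanishes for masses above 59--64\% of the collider energy. This study shows that the radiation consists of few gravitons, and that many events contain none. We derive a bound on the soft graviton spectrum that holds for every final state, assume that it extends to finite frequency up to a factor $\kappa$, and combine it with energy conservation. For $\kappa=1$ and 2, 4 or 6 extra dimensions, at least 98\% of the black holes formed at the Planck scale $M_{\rm D}$ keep the whole parton energy. The cross-section for such black holes exceeds the geometric value up to $2.5M_{\rm D}$, whatever the graviton statistics. With radiation included, the three-event reach in $M_{\rm D}$ becomes 71--76 TeV at FCC-hh and 20--22 TeV at HE-LHC, compared with about 47 TeV and 13 TeV from the classical bound. The new values change by less than 1 TeV for $\kappa=10$. If the radiation is coherent and $\kappa=1$, the FCC-hh mass reach stays near 70 TeV for a semiclassical threshold of $5M_{\rm D}$.
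\end{abstract}

\end{frontmatter}

\section{Introduction}

No microscopic black hole (BH) has been seen at the Large Hadron Collider (LHC), where the mass limits have reached about 10 TeV \cite{cms}. Higher masses require a new machine. The High Energy LHC (HE-LHC) design provides $10\,{\rm ab}^{-1}$ of proton collisions at $\sqrt s=27$ TeV \cite{helhc}, and the Future Circular Collider (FCC-hh) design provides $20\,{\rm ab}^{-1}$ at 100 TeV \cite{fcchh}.

Gams{\i}zkan \cite{gam} studied both colliders with the \texttt{BlackMax} generator \cite{blackmax}, setting the minimum BH mass $M_{\rm th}$ equal to the fundamental Planck scale $M_{\rm D}$. The reach was estimated as 15 TeV and 45 TeV, where the cross-sections fall to about a femtobarn. Radiation during formation was either ignored or modelled by a loss factor of 0.1. Earlier, Rizzo \cite{rizzo} ignored the loss and required 100 events. For six extra dimensions he found a reach of 47--68 TeV at a 100 TeV collider with 1--1000 ${\rm ab}^{-1}$.

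These studies use the Arkani-Hamed--Dimopoulos--Dvali (ADD) model \cite{add}, in which gravity propagates in $n$ large extra dimensions. We write the $(4+n)$-dimensional Newton constant as $8\pi G=(2\pi)^n/M_{\rm D}^{n+2}$. For two partons with center of mass energy $E=xM_{\rm D}$, the Schwarzschild radius is
\begin{equation}
r_S=\frac{k_n}{M_{\rm D}}\,x^{\frac{1}{n+1}},\qquad
k_n=\left[\frac{2(2\pi)^n}{(n+2)\Omega}\right]^{\frac1{n+1}},
\label{eq:rs}
\end{equation}
where $\Omega$ is the area of the unit $(n+2)$-sphere. A horizon is expected to form with the cross-section
\begin{equation}
\hat\sigma_0(E)=F\pi r_S^2 .
\label{eq:geo}
\end{equation}
The geometric estimate is $F=1$ \cite{dl,gt}. Yoshino and Rychkov \cite{yr} constructed trapped surfaces and obtained $F\ge2.15$, 2.77 and 3.09 for $n=2$, 4 and 6.

Equation~(\ref{eq:geo}) does not say how heavy the BH is, since gravitational waves carry energy away before evaporation begins. Trapped surfaces guarantee only a fraction of $E$ \cite{eg,yr}. This fraction is largest for head-on collisions, where it is $y_0=0.64$, 0.61 and 0.59 for $n=2$, 4 and 6. The resulting lower bound on the proton-proton cross-section \cite{afgs,gingrich} can lie orders of magnitude below the loss-free estimate, and it is zero for $M_{\rm th}>y_0\sqrt s$. Gingrich \cite{gingrich} therefore treats the loss-free estimate as a loose upper bound. Meade and Randall \cite{mr} remark that the effective loss is unclear once quantum effects matter.

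Our aim is to narrow this gap from below. Parton luminosities fall so steeply that the rate depends on the probability of a small loss, and the mean loss is a poor guide to it. We bound that probability by counting gravitons.

Several ingredients are known. The soft spectrum is due to Weinberg \cite{weinberg}. Smarr \cite{smarr} used it with a frequency cutoff to estimate the radiated energy, and Cardoso, Dias and Lemos \cite{cdl} extended this to extra dimensions. The closest work is that of Voloshin \cite{voloshin}. He estimated in four dimensions that BH formation emits of order $GE^2$ gravitons, and discussed a Sudakov-like factor as an argument against the geometric cross-section. What we add is an explicit upper bound on the graviton number in the ADD model, and from it a lower bound on the production rate.

\section{Calculation of graviton emission and black hole production}

We work in the parton center of mass frame, at leading order in QCD, and with $n=2$, 4 and 6. As in Refs.~\cite{gam,yr}, the brane is tensionless, so that momentum is conserved in all $4+n$ dimensions. The compactification radius is taken to be much larger than $r_S$. No event generator is used, and all numbers follow from the formulas given below.

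Let $dN/d\omega$ be the mean number of gravitons emitted during formation, per unit frequency and per event in which a horizon forms. Gravitons from the later Hawking evaporation are not counted. We make the following assumptions.
\begin{itemize}
\item[(A)] For $E\ge M_{\rm th}$ a horizon forms with the cross-section (\ref{eq:geo}), with $F$ from Ref.~\cite{yr}. The energy that does not leave as gravitons stays in the BH. This is also the starting point of Ref.~\cite{gingrich}.
\item[(B)] For some constant $\kappa$, the mean spectrum obeys
\begin{equation}
\frac{dN}{d\omega}\le\kappa K\omega^{n-1},\qquad
K=\frac{a_nE^2}{M_{\rm D}^{n+2}},\qquad a_n=\frac{\Omega}{8\pi^3}.
\label{eq:env}
\end{equation}
\item[(C)] Only where stated: the gravitons are in a coherent state, or in a mixture of coherent states.
\end{itemize}
We first show that (B) holds with $\kappa=1$ at low frequency. We then bound the number of gravitons, the cross-section and the reach, in that order.

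\paragraph{Soft Graviton Spectrum}
Fix a direction of emission. Split each hard momentum into a component $p_\parallel$ along this direction and a vector $p_\perp$ in the $n+2$ transverse dimensions. For given hard particles, Weinberg's theorem \cite{weinberg,cdl} states that as $\omega\to0$
\begin{equation}
\frac{dN}{d\omega\,do}\simeq\frac{2G\,\omega^{n-1}}{(2\pi)^{n+2}}\;{\rm tr}\,Q^2 .
\label{eq:soft}
\end{equation}
Here $do$ is the element of solid angle and $Q$ is the traceless part of the matrix $B_{\rm out}-B_{\rm in}$, where
\begin{equation}
B=\sum_i\frac{p_{i\perp}\,p_{i\perp}^{T}}{E_i-p_{i\parallel}}
\end{equation}
is summed over the outgoing or the incoming particles.

The incoming partons have $E_i=E/2$, $p_\parallel=\pm(E/2)\cos\theta$ and $p_\perp=\pm(E/2)\sin\theta\,e$, with $e$ a unit vector. Their contributions are $(E/2)(1\pm\cos\theta)\,ee^T$, so $B_{\rm in}=E\,ee^T$.

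The outgoing particles are the BH and any hard gravitons, whose momenta we do not know. However, $B_{\rm out}$ is positive semidefinite, and each particle has $p_\perp^2\le E_i^2-p_\parallel^2$. Conservation of energy and momentum then gives
\begin{equation}
{\rm tr}\,B_{\rm out}\le\sum_i(E_i+p_{i\parallel})=E .
\end{equation}
Removing the trace of a symmetric matrix cannot increase the trace of its square. Hence
\begin{equation}
{\rm tr}\,Q^2\le{\rm tr}\,B_{\rm out}^2-2E\,e^TB_{\rm out}e+E^2\le2E^2 .
\label{eq:Q}
\end{equation}
Inserting this in Eq.~(\ref{eq:soft}) and integrating over directions gives the coefficient $4G\Omega E^2/(2\pi)^{n+2}$, which equals $K$. The bound holds for each final state, so it also holds for their average. This establishes (B) with $\kappa=1$ in the soft limit, for every impact parameter and however much energy the hard gravitons take away.

At finite frequency (B) is an assumption, but it can be checked in a solvable model. Let two spinless partons couple at a point to a family of spinless BH states of mass $M$, with minimal coupling to gravity and with the coupling strength fixed by $\hat\sigma_0(M)$.

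For a transverse traceless graviton the contact diagram vanishes. Emission from each of the three external lines then equals Weinberg's factor exactly, for any $\omega$. The BH recoils opposite to the graviton, so $B_{\rm out}=0$ and ${\rm tr}\,Q^2=E^2(n+1)/(n+2)$. The squared coupling times the density of BH states is proportional to $M^2\hat\sigma_0(M)$, where now $M^2=E^2-2E\omega$. At lowest order in the graviton coupling,
\begin{equation}
\frac{dN}{d\omega}=\frac{M^2\hat\sigma_0(M)}{E^2\hat\sigma_0(E)}\;\frac{n+1}{2(n+2)}\,K\omega^{n-1}.
\end{equation}
Since $M^2\hat\sigma_0(M)$ increases with $M$, this model obeys (B) at all frequencies with $\kappa<1/2$.

The classical spectra for ultrarelativistic radial infall into a BH also have the expected shape. They follow the soft power law and then fall exponentially in each multipole \cite{bck}. We take $\kappa=1$ as our reference value, and also report $\kappa=10$ to allow for spin and ringdown effects.

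\paragraph{Number of Emitted Gravitons}
Under (B), the mean number $N$ of gravitons obeys $N\le N_*(x)=\min(N_1,N_2)$, where
\begin{equation}
N_1=\frac{\kappa a_n}{n\,2^n}\,x^{n+2},\qquad
N_2=\frac{n+1}{n}\left(\frac{\kappa a_n\,x^{n+2}}{n+1}\right)^{\frac1{n+1}}.
\label{eq:N}
\end{equation}

For the first bound, note that the system recoiling against a graviton has squared mass $E^2-2E\omega\ge0$. Thus $\omega\le E/2$. Integrating Eq.~(\ref{eq:env}) up to this frequency gives $N\le\kappa K(E/2)^n/n=N_1$.

For the second bound, we use that the radiated energy $\int\omega\,dN$ is at most $E$. For any $\omega_c>0$,
\begin{equation}
N\le\int_0^{\omega_c}\left(1-\frac{\omega}{\omega_c}\right)dN+\frac1{\omega_c}\int\omega\,dN
\le\frac{\kappa K\omega_c^n}{n(n+1)}+\frac{E}{\omega_c}.
\end{equation}
The right side is smallest for $\omega_c^{n+1}=(n+1)E/(\kappa K)$. There it equals $(n+1)E/(n\omega_c)=N_2$, which completes the derivation.

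\begin{table}[ht]
\centering
\begin{tabular}{ccccccccc}
\hline
$n$ & $k_n$ & $a_n$ & $F$ & $y_0$ & $N_*(1)$ & $N_*(2)$ & $N_*(2.5)$ & $N_*(5)$\\
\hline
2 & 0.909 & $1/(3\pi)$ & 2.15 & 0.639 & 0.013 & 0.21 & 0.52 & 4.2\\
4 & 1.735 & $2/15$ & 2.77 & 0.607 & 0.0021 & 0.13 & 0.51 & 4.2\\
6 & 2.442 & $4\pi/105$ & 3.09 & 0.588 & 0.00031 & 0.08 & 0.48 & 4.1\\
\hline
\end{tabular}
\caption{Constants and upper bounds on the mean number of gravitons for $\kappa=1$.}
\label{tab:N}
\end{table}

The values are listed in table~\ref{tab:N}. They are small for a simple reason. To radiate a large part of $E$ without violating Eq.~(\ref{eq:env}), the spectrum must extend to frequencies of about $3/r_S$ or more. At $x=1$ such a graviton would have more energy than the collision can supply.

Integrating $\omega\,dN$ up to $E/2$ bounds the mean energy loss in the same way:
\begin{equation}
\frac{\langle E_{\rm rad}\rangle}{E}\le\frac{\kappa a_n\,x^{n+2}}{(n+1)\,2^{n+1}}.
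\label{eq:loss}
\end{equation}
For $x=1$ and $\kappa=1$ this is below 0.5\%, far less than the 10\% used in Ref.~\cite{gam}. At large $x$ the bound $N_2$ applies. For $\kappa=1$ it is about one sixth of the entropy $4\pi Er_S/(n+2)$ of a Schwarzschild BH of mass $E$.

\paragraph{Microscopic Black Hole Production}
Let $P_k$ be the probability of emitting $k$ gravitons. In an event with $k=0$ the BH has mass exactly $E$, by (A). For any quantum state,
\begin{equation}
1-P_0=\sum_{k\ge1}P_k\le\sum_{k\ge1}kP_k=N .
\end{equation}
A coherent state with mean number $N'$ has $P_0=e^{-N'}$. By convexity, a mixture of coherent states has $P_0\ge e^{-N}$, which also covers the average over impact parameters. We arrive at our main result:
\begin{equation}
\hat\sigma(M_{\rm BH}=E)\ge p(x)\,F\pi r_S^2,\qquad
p(x)=\begin{cases}1-N_*(x)&\text{under (A), (B)},\\ e^{-N_*(x)}&\text{under (A), (B), (C)}.\end{cases}
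\label{eq:main}
\end{equation}

For $\kappa=1$, the first line gives $p(1)>0.98$. It also gives $pF>1$ for all $x\le2.5$ and all three values of $n$. In this range, BHs that lose no energy are by themselves produced with more than the geometric cross-section. At $x=1$, the fraction $p$ stays above one half up to $\kappa=37$, 240 and 1600 for $n=2$, 4 and 6.

The second line is needed for semiclassical thresholds such as $x=5$. Assumption (C) is exact for radiation from a prescribed classical source \cite{glauber}, and it is the usual leading description of radiation in transplanckian collisions \cite{acv,bgj}. It neglects recoil and correlations between gravitons.

Allowing arbitrary squeezing at most doubles the exponent. To see this, recall that a pure Gaussian state factorizes into displaced squeezed modes under a change of basis that preserves both the vacuum and the number operator \cite{braunstein}. A mode with displacement $\alpha$ and squeezing $r$ has mean number $|\alpha|^2+\sinh^2r$. Its vacuum probability is at least
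\begin{equation}
\frac{e^{-|\alpha|^2(1+\tanh r)}}{\cosh r}\ge e^{-2|\alpha|^2-\frac12\sinh^2r}.
\end{equation}
Multiplying over modes and using convexity, we get $P_0\ge e^{-2N}$ for every mixture of Gaussian states.

As $x\to\infty$ the factor $p$ tends to zero and the trapped-surface bound is the useful one. Equation~(\ref{eq:main}) is therefore consistent with the classical limit, in which every event radiates.

We now turn to protons. Let $L(z)$ be the number of parton pairs per collision with $E>z\sqrt s$. Set $x_{\rm th}=M_{\rm th}/M_{\rm D}$ and $z=M_{\rm th}/\sqrt s$, and keep only pairs with $M_{\rm th}\le E\le1.1M_{\rm th}$. Since $r_S$ increases with $E$ and $p$ decreases,
\begin{equation}
\begin{split}
\sigma_{pp}(M_{\rm BH}\ge M_{\rm th})&\ge\frac{c}{M_{\rm th}^2}\,\big[L(z)-L(1.1z)\big],\\
c&=F\pi k_n^2\,x_{\rm th}^{\frac{2(n+2)}{n+1}}\,p(1.1x_{\rm th}).
\end{split}
\label{eq:pp}
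\end{equation}

Dropping partons can only lower the rate, so we keep the valence up quarks alone. We use the MSTW 2008 leading order fit \cite{mstw}, whose input at 1 GeV for momentum fraction $\zeta$ is
\begin{equation}
\zeta u_v=1.4335\,\zeta^{0.45232}(1-\zeta)^{3.0409}\left(1-2.3737\sqrt\zeta+8.9924\,\zeta\right).
\end{equation}
Its moments $m_0(j)=\int_0^1\zeta^ju_v\,d\zeta$ are sums of three beta functions. At leading order they evolve into
\begin{equation}
m(j)=m_0(j)\exp\left\{\frac43\,\xi\left[\frac32+\frac1{(j+1)(j+2)}-2H_{j+1}\right]\right\},
\end{equation}
where $H$ is the harmonic number and $\xi=\int(\alpha_s/2\pi)\,d\ln\mu^2$.

We take the final scale to be $\mu=\sqrt s$. This is conservative, because evolution moves valence quarks to smaller $\zeta$. The fit has $\alpha_s(1\,{\rm GeV})=0.68183$, with flavor thresholds at 1.40 and 4.75 GeV. One-loop running then gives $\xi=0.567$ at 27 TeV and $\xi=0.595$ at 100 TeV.

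With $\phi(j)=2\ln m(j)-\ln j$, Mellin inversion gives
\begin{equation}
L(z)=\int\frac{dj}{2\pi i}\,e^{\phi(j)}z^{-2j}\simeq\frac{e^{\phi-j\phi'}}{\sqrt{2\pi\phi''}},
\qquad\phi'(j)=2\ln z .
\label{eq:L}
\end{equation}
The function $e^{\phi}$ falls roughly like $j^{-12}$, so the saddle point is about as accurate as Stirling's formula for $\Gamma(12)$, or 1\%.

As an example, at 100 TeV and $j=16$ we have $m_0=4.74\times10^{-4}$, $m=6.66\times10^{-6}$, $\phi=-26.61$, $\phi'=-0.672$ and $\phi''=0.037$. These give $z=0.715$ and $\ln L=-15.1$. Further values are in table~\ref{tab:L}.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lcccccccccc}
\hline
$z$ & 0.45 & 0.50 & 0.55 & 0.60 & 0.65 & 0.70 & 0.75 & 0.80 & 0.85 & 0.90\\
\hline
27 TeV & 7.1 & 8.3 & 9.5 & 10.9 & 12.4 & 14.2 & 16.2 & 18.8 & 22.0 & 26.6\\
100 TeV & 7.4 & 8.6 & 9.8 & 11.2 & 12.8 & 14.6 & 16.7 & 19.2 & 22.5 & 27.1\\
\hline
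\end{tabular}
\caption{Values of $-\ln L(z)$ for pairs of valence up quarks.}
\label{tab:L}
\end{table}

As a check, take $n=2$, $F=1$, no loss and $M_{\rm th}=M_{\rm D}=45$ TeV. Valence up quarks alone then give 0.3 fb at FCC-hh. This is compatible with the femtobarn found with all partons in Ref.~\cite{gam}.

\paragraph{Collider Reach}
We define the reach as the threshold at which Eq.~(\ref{eq:pp}) gives three produced events, as in Ref.~\cite{gingrich}. Using $1\,{\rm TeV}^{-2}=3.89\times10^8$ ab, the condition is
\begin{equation}
\frac{c}{z^2}\,\big[L(z)-L(1.1z)\big]=
\begin{cases}5.6\times10^{-7}&\text{HE-LHC},\\3.9\times10^{-6}&\text{FCC-hh}.\end{cases}
\end{equation}

For comparison, we evaluate the trapped-surface bound with the same luminosity and the same criterion. We favor that bound by giving the BH its head-on mass $y_0E$ at every impact parameter. Its cross-section is then approximately $\hat\sigma_0(M_{\rm th}/y_0)\,L(z/y_0)$. Both results are shown in table~\ref{tab:reach}.\footnote{The Schwarzschild radius in Ref.~\cite{gam} is written in the convention $G=M_{\rm D}^{-(n+2)}$. With $M_{\rm th}$ equal to that scale, the FCC-hh reach is 70--71 TeV for all three values of $n$.}

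\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
 & & & \multicolumn{2}{c}{HE-LHC} & \multicolumn{2}{c}{FCC-hh}\\
$x_{\rm th}$ & $n$ & $c$ & classical & this work & classical & this work\\
\hline
1 & 2 & 5.5 & 13.5 & 20.5 (20.4) & 47 & 71 (70)\\
1 & 4 & 26 & 13.3 & 21.3 (21.3) & 47 & 74 (74)\\
1 & 6 & 58 & 13.0 & 21.7 (21.7) & 46 & 76 (76)\\
\hline
2 & 2 & 24 & 14.0 & 21.2 (19.8$^*$) & 49 & 74 (68$^*$)\\
2 & 4 & 106 & 13.7 & 21.9 (20.9$^*$) & 48 & 77 (73$^*$)\\
2 & 6 & 234 & 13.4 & 22.3 (21.6$^*$) & 48 & 78 (76$^*$)\\
\hline
5 & 2 & 3.4 & 14.6 & 20.2$^*$ (16.3$^*$) & 52 & 69$^*$ (52$^*$)\\
5 & 4 & 12 & 14.1 & 20.9$^*$ (19.3$^*$) & 50 & 72$^*$ (65$^*$)\\
5 & 6 & 24 & 13.8 & 21.2$^*$ (20.3$^*$) & 49 & 74$^*$ (70$^*$)\\
\hline
\end{tabular}
\caption{Three-event reach in $M_{\rm th}$, in TeV. The reach in $M_{\rm D}$ is $M_{\rm th}/x_{\rm th}$. The coefficient $c$ and the main entries are for $\kappa=1$, and entries in parentheses are for $\kappa=10$. An asterisk marks the use of assumption (C).}
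\label{tab:reach}
\end{table}

Every $\kappa=1$ entry lies above $y_0\sqrt s$, where the classical bound gives no events at any luminosity. The gain is also large below this cutoff. For $n=2$ and $M_{\rm th}=M_{\rm D}=45$ TeV, Eq.~(\ref{eq:pp}) gives 0.4 fb at FCC-hh, while the classical bound gives $6\times10^{-4}$ fb. If (C) is weakened to Gaussian states, the FCC-hh reach for $x_{\rm th}=5$ and $\kappa=1$ is 55--62 TeV, which still exceeds the classical one.

The QCD background is small at these masses. The process $uu\to uu$ with $p_{\rm T}>E/4$ has a cross-section of about $30\alpha_s^2/E^2\lesssim0.15/E^2$. It shares the parton luminosity of the signal, so it is at most about 5\% of the signal for the $\kappa=1$ entries.

The reach depends only weakly on the normalization. Lowering the rate tenfold, whether through the selection efficiency, the factor $F$ or the parton distributions, costs about 6 TeV at FCC-hh and 1.4 TeV at HE-LHC.

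\section{Discussion and Conclusions}

We have obtained a lower bound, Eq.~(\ref{eq:main}), on the cross-section for producing a BH that keeps the whole parton energy. Previous treatments of radiation left the rate anywhere between the trapped-surface bound and the loss-free estimate. For $\kappa=1$, our bound is within 2\% of the loss-free parton cross-section at $E=M_{\rm D}$, and within about a factor of two up to $2.5M_{\rm D}$.

For $M_{\rm th}=M_{\rm D}$, the reach is 20--22 TeV at HE-LHC and 71--76 TeV at FCC-hh. The increase over the 15 TeV and 45 TeV of Ref.~\cite{gam} comes mostly from counting events instead of requiring a femtobarn, and loss-free estimates approaching this size were already known \cite{rizzo}. The new result is that this reach survives gravitational radiation. With the same criterion, the best previous bound that includes radiation stops at about 13 TeV and 47 TeV.

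There are two further consequences. First, near $M_{\rm D}$ almost no event contains a graviton from the formation stage, so the final states should follow the scenarios of Ref.~\cite{gam} that have no formation loss. Second, consider $n=2$ and $x_{\rm th}=5$. The classical bound confines FCC-hh to $M_{\rm D}\lesssim10.4$ TeV, which is below the ATLAS monojet limit of 11.2 TeV \cite{atlas}. Under (C) and with $\kappa=1$, our bound extends to about 14 TeV, so part of the semiclassical region remains accessible.

These results are conditional. We have derived (B) in the soft limit and in a point-like model, but not at finite frequency in the full theory. Assumption (A) is an extrapolation when $E$ is close to $M_{\rm D}$, as it is in every study of that region. The entries for $x_{\rm th}=5$ rely on (C) and are more sensitive to $\kappa$, especially for $n=2$. Numerical relativity spectra for grazing collisions would fix $\kappa$ in the classical regime. Finally, our reach counts produced BHs, and an experimental projection will also need their decay and the detector response.

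\end{document}
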